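\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sp}{\mathbb{S}^{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cA}{\ensuremath{(\mathcal{A})}}
\newcommand{\cB}{\ensuremath{(\mathcal{B})}}
\newcommand{\cC}{\ensuremath{(\mathcal{C})}}
\newcommand{\cT}{\ensuremath{(\mathcal{T})}}
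\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp conditions for power tails]{Sharp conditions for power tails in a
generalized multidimensional affine recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a random vector and $A_1,A_2,\ldots$ random $d\times d$ matrices, with
nonnegative entries and an arbitrary joint law. We study the minimal solution of
\[
R\stackrel{\mathcal D}{=}\sum_{i\ge1}A_iR_i+B .
\]
Let $m$ be the associated moment function and let $m(\chi)=1$. We prove that
$\P(\ip Ru>t)\sim C_\chi h(u)t^{-\chi}$ with $C_\chi>0$, and that $R$ is regularly
varying. The result covers every $\chi>0$ with $m'(\chi)>0$, and also the critical
case $m'(\chi)=0$, $\chi<1$. It uses one moment condition on the matrices and one on
$B$. For $\chi>1$ both are necessary, and for $\chi\le1$ each is necessary once the
other holds (in the critical case, provided the associated walk has finite variance).
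At $\chi=1$ the constant is explicit and contains a term absent from the classical
formula.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}\label{INT}

We work in $\R^d$, $d\ge1$, with the scalar product $\ip xy$ and the norm
$|x|=\sum_j|x_j|$. Inequalities between vectors are coordinatewise. Let $\R^d_+$ be the
cone of nonnegative vectors, $\X=\R^d_+\setminus\{0\}$, $\Sp=\{x\in\X:|x|=1\}$,
$\ov x=x/|x|$ and $\one=(1,\ldots,1)$. The semigroup of all $d\times d$ matrices with
nonnegative entries is denoted by $G$, and $G^\circ$ consists of those whose entries
are strictly positive. We write $a^*$ for the transpose of $a\in G$ and put
$\|a\|=\sum_{j,k}a_{jk}=|a^*\one|$.

Let $(B,A_1,A_2,\ldots)$ be a random element of $\R^d_+\times G^{\N}$ with
$\P(B\ne0)>0$. Its components may be dependent, and the number $N$ of nonzero matrices
may be random or infinite. Our subject is the equation
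\begin{equation}\label{eq}
R\stackrel{\mathcal D}{=}\sum_{i\ge1}A_iR_i+B,
\end{equation}
where the $R_i$ are independent copies of $R$, independent of $(B,A_1,A_2,\ldots)$.
Attach an independent copy $(B_\bi,A_{\bi1},A_{\bi2},\ldots)$ of the data to every
finite word $\bi=i_1\ldots i_n$ of positive integers, the original data being attached
to the empty word. From now on
\begin{equation}\label{defR}
R=\sum_{\bi}\Pi_\bi B_\bi\in[0,\infty]^d,\qquad
\Pi_\bi=A_{i_1}A_{i_1i_2}\cdots A_{i_1\ldots i_n}.
\end{equation}
When finite, this is the minimal nonnegative solution of \eqref{eq}. We want to
determine when $R$ has an exact power tail.

For $d=1$, Jelenkovi\'c and Olvera-Cravioto \cite{JO1} extended Goldie's method
\cite{Go} to \eqref{eq}. They proved that $t^\chi\P(R>t)$ converges if
$\E\sum A_i^\chi=1$, $0<\E\sum A_i^\chi\log A_i<\infty$ and $\E B^\chi<\infty$. Apart
from non-arithmeticity, they also assume $\E\sum A_i<1$ and $\E(\sum A_i)^\chi<\infty$
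when $\chi>1$, and $\E(\sum A_i^{\chi/(1+\eps)})^{1+\eps}<\infty$ when $\chi\le1$.
Positivity of the limit is treated in \cite{ADM,BDZ,JO2}. Buraczewski and Kolesko
\cite{BK} obtained a positive limit in the critical case $\E\sum A_i^\chi\log A_i=0$,
$\chi<1$, provided that
$N^{1+\eps}+B^{\chi+\eps}+\sum_{i\le N}(A_i^{-\eps}+A_i^{\chi+\eps})$ is integrable.

In higher dimensions our starting point is the main theorem of Mirek \cite{M}. There
$N$ is fixed, and the $A_i$ are i.i.d., invertible, strongly irreducible and
independent of $B$. It is assumed that $N\E\|A_1\|^s\le1$ for some $s\le1/2$ (in the
operator norm), that $\E|B|^{\chi+\eps}<\infty$, and that the law of $B$ has a
continuity property. The conclusion is that $t^\chi\P(\ip Ru>t)$ converges, with a
positive limit if $\chi\ge1$. Buraczewski and Mentemeier \cite{BM} showed that the lower
limit is positive for every $\chi$ in the noncritical case. They use moments of order
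above $\chi$, and either conditionally i.i.d.\ matrices independent of $B$, or a fixed
number of bounded matrices. Matrices with entries of both signs, which we do not
consider, are studied in \cite{BDMM,BM}. The set of all nonnegative solutions in the
noncritical case is described in \cite{Me}. In the critical case the work we know of
for $d\ge2$, namely \cite{GMX,KM,Me}, concerns $B=0$.

\medskip

We now give the definitions needed for our results. Put
$\mu(E)=\E\#\{i:A_i\in E\setminus\{0\}\}$. Let $\mu^n$ be the image of
$\mu^{\otimes n}$ under matrix multiplication, and let $\Gamma$ be the semigroup
generated by $\supp\mu$. The Perron--Frobenius eigenvalue of $a\in G^\circ$ is denoted
by $\lambda_a$. Our only geometric hypothesis is \textbf{condition} \cC:
\[
\text{the set }\{\log\lambda_a:a\in\Gamma\cap G^\circ\}
\text{ is nonempty and generates a dense subgroup of }\R .
\]
The matrices may be singular and may have zero rows or columns. For $s>0$ let
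\[
m(s)=\lim_{n\to\infty}\Big(\int\|a\|^s\mu^n(da)\Big)^{1/n}
\]
if $\int\|a\|^s\mu(da)<\infty$, and $m(s)=\infty$ otherwise. This function is
log-convex. \emph{Throughout the paper} we assume \cC\ and fix $\chi>0$ such that
\begin{equation}\label{stand}
m(\chi)=1,\qquad \int\|a\|^\chi\,\big|\log\|a\|\big|\,\mu(da)<\infty .
\end{equation}
Call $f:\R^d_+\to\R$ \textbf{homogeneous} if $f(rx)=r^\chi f(x)$ for $r\ge0$. By
Section \ref{TO} there are unique probability measures $\nu,\nu_*$ on $\Sp$ with
\begin{equation}\label{nu}
\iint f(ay)\,\mu(da)\nu(dy)=\nu(f),\qquad
\iint f(a^*u)\,\mu(da)\nu_*(du)=\nu_*(f)
\end{equation}
for all continuous homogeneous $f$. Define
\[
h(x)=\int\ip xy^\chi\nu(dy),\qquad
\gamma=\frac1{\nu_*(h)}\iint h(a^*u)\log|a^*u|\,\mu(da)\nu_*(du),\qquad
W=\sum_i\|A_i\|^\chi .
\]
The number $\gamma$ equals $m'(\chi)$ whenever $m$ is finite on one side of $\chi$
(Lemma \ref{drift}). If $\chi=1$, then $\M=\E\sum_iA_i$ is a primitive matrix of
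spectral radius one. In this case let $v,w$ be the strictly positive vectors with
$\M v=v$, $\M^*w=w$, $|v|=\ip vw=1$, and put $W_1=\sum_i\ip w{A_iv}$. Then
$h(x)=\ip xv$.

We distinguish four cases. Each has a condition \cA\ on the matrices and a condition
\cB\ on the vector.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll|l|l}
 &\text{case}&\cA&\cB\\ \hline
\text{I}&\chi>1& m(1)<1\text{ and }\E\big(\sum_i\|A_i\|\big)^\chi<\infty
 &\E|B|^\chi<\infty\\
\text{II}&\chi=1,\ \gamma>0&
 \rho=\lim\limits_{t\to\infty}\log t\cdot\E[W_1;W_1>t]\text{ exists in }[0,\infty)
 &\E|B|<\infty\\
\text{III}&\chi<1,\ \gamma>0&\E W\log^+W<\infty&\E|B|^\chi<\infty\\
\text{IV}&\chi<1,\ \gamma=0&\E W(\log^+W)^2<\infty&\E|B|^\chi\log^+|B|<\infty
\end{array}
\]
We say that \textbf{property} \cT\ holds if $R$ is finite a.s.\ and there is
$C_\chi\in(0,\infty)$ such that
\[
\lim_{t\to\infty}t^\chi\,\P(\ip Rx>t)=C_\chi h(x)\qquad\text{for every }x\in\X .
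\]

\begin{thm}\label{thm1}
In each of the cases \textup{I--IV}, conditions \cA\ and \cB\ imply \cT. Moreover,
\begin{equation}\label{rv}
t^\chi\,\P\big(|R|>t,\ \ov R\in\cdot\,\big)\longrightarrow C_\chi\,\nu
\qquad\text{weakly, as }t\to\infty .
\end{equation}
In case \textup{II} the constant is
\begin{equation}\label{C1}
C_1=\frac{\ip w{\E B}}{\gamma+\rho}.
\end{equation}
\end{thm}

The moment conditions cannot be weakened.

\begin{thm}\label{thm2}
In case \textup{I}, property \cT\ holds if and only if \cA\ and \cB\ both hold.

In cases \textup{II} and \textup{III}, and in case \textup{IV} under the additional
assumption $\int\|a\|^\chi\log^2\|a\|\,\mu(da)<\infty$, any two of \cA, \cB, \cT\ imply
the third. If here $\chi<1$, \cB\ holds and \cA\ fails, then $R$ is finite a.s.\ and
$t^\chi\P(|R|>t)\to0$.
\end{thm}

For $d\ge2$, Theorem \ref{thm1} contains the main theorem of \cite{M}. Indeed, in that
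setting $m<1$ just to the left of $\chi$, so $\gamma>0$, and \cA, \cB\ are immediate.
Condition \cC\ follows from the theorem of Guivarc'h and Raugi recalled in
\cite[Proposition 2.1]{M}, applied to $\Gamma\cap G^\circ$. This semigroup has the same
Zariski closure as $\Gamma$, so it is strongly irreducible.

For $d=1$, case I of Theorem \ref{thm1} is the result of \cite{JO1}. To our knowledge,
Theorem \ref{thm2} and the conditions in cases II--IV are new even for $d=1$, and no
tail asymptotics of $R$ was known in case IV for $d\ge2$. The term $\rho$ in
\eqref{C1} vanishes if $\E W\log^+W<\infty$, so it is invisible under the hypotheses of
\cite{JO1,M}. We make no claim for $\chi\le1$, $\gamma<0$, nor for $\chi=1$, $\gamma=0$.

The following example shows that in case III property \cT\ alone implies neither
condition. Take $d=1$, $\chi=1/2$ and $A_i=A\,\I{i\le N}$. Here $A$ is uniform on
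$[1,2]$, and $N$ is independent of $A$ with $\E N\cdot\E A^{1/2}=1$ and
$\E N\log^+N=\infty$. Then $\gamma>0$ and \cA\ fails. For $y>0$ the density
$f_y(z)=y(4\pi z^3)^{-1/2}e^{-y^2/4z}$ has Laplace transform $e^{-y\sqrt x}$; put
$f_0=0$. Since $W\in\{0\}\cup[1,\infty)$ and $\E W=1$, the function $f_1-\E f_W$ is
nonnegative, and its integral is $\P(N=0)$. Let $B=0$ on $\{N\ge1\}$, and let
$\P(B\in dz,N=0)=(f_1-\E f_W)(z)\,dz$. The law with density $f_1$ then solves
\eqref{eq}. It is the only solution, because $\E N<1$ makes the tree of nonzero weights
finite. So \cT\ holds, and \cB\ fails by Theorem \ref{thm2}.

\medskip

The proofs do not use Kesten's renewal theorem. The transfer operators of Section
\ref{TO} come from Kesten \cite{K} and Guivarc'h and Le Page \cite{GL}; see also
\cite{BDGM}. We include proofs because our hypotheses are weaker. We compare a transform
of $R$ with $h$, and study the quotient by compactness and a Choquet--Deny argument.
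This scheme is due to Durrett and Liggett \cite{DL} and was developed in \cite{BK,Me}.
Killing the walk at a barrier to bound $R$ is taken from \cite{BK}. The $W\log W$ and
$W\log^2W$ conditions are familiar from branching random walks \cite{Ai,Bi}. What
yields the sharp conditions is a pair of matching bounds on occupation times, together
with a convergence criterion that needs only a one-sided inequality. Both are proved in
Section \ref{REN}, for $\gamma>0$ and $\gamma=0$ together.

The letters $c,C$ denote positive constants which may change from line to line.

\section{Transfer operators}\label{TO}

For a function $f$ on $\R^d_+$ with $f(0)=0$ put
\[
Pf(x)=\int f(a^*x)\,\mu(da)=\E\sum_if(A_i^*x).
\]
By \cC, some product of $n_0$ elements of $\supp\mu$ lies in $G^\circ$. Hence
$\mu^{n_0}(G^\circ)>0$.

\begin{lem}\label{eig}
There are probability measures $\nu,\nu_*$ satisfying \eqref{nu}. Moreover $Ph=h$,
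$c|x|^\chi\le h(x)\le|x|^\chi$, and $\sup_n\int\|a\|^\chi\mu^n(da)<\infty$.
\end{lem}

\begin{proof}
Identify continuous homogeneous functions with $C(\Sp)$. The positive operator
$f\mapsto\int f(a\,\cdot)\mu(da)$ maps $|\cdot|^\chi$ to a strictly positive function,
since the last factor of a product in $G^\circ$ annihilates no vector of $\X$. By the
Schauder--Tychonoff theorem its adjoint has a probability eigenmeasure $\nu$, with an
eigenvalue $\lambda>0$. As $\mu^{n_0}(G^\circ)>0$, the measure $\nu$ charges the
strictly positive vectors. This gives the bounds on $h$. By Fubini's theorem
$Ph=\lambda h$, so $\int\|a\|^\chi\mu^n(da)\asymp P^nh(\one)=\lambda^n$. Thus
$\lambda=m(\chi)=1$. The transposed matrices give $\nu_*$.
\end{proof}

Fix such a $\nu$. The formula $Qf=P(hf)/h$ defines a Markov kernel on $\X$. It commutes
with dilations, so it also acts on functions on $\Sp$. For $x\in\X$ let $\Q_x$ be the
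law of a sequence of matrices $(M_n)_{n\ge1}$ such that $(M_1,\ldots,M_n)$ has density
$h((a_1\cdots a_n)^*x)/h(x)$ with respect to $\mu^{\otimes n}$. We write $\E_x$ for its
expectation and $(\mathcal F_n)$ for the natural filtration. Then
\[
X_n=(M_1\cdots M_n)^*x
\]
is a Markov chain with kernel $Q$. Put
\[
U_n=\ov{X_n},\qquad S_n=\log|X_n|,\qquad \tau_b=\inf\{n\ge0:S_n>b\}.
\]

\begin{lem}\label{minor}
Let $a_1,\ldots,a_l\in\supp\mu$ with $a_1\cdots a_l\in G^\circ$, and let $\mathcal O$
be a neighbourhood of $(a_1,\ldots,a_l)$. Then
$\inf_x\Q_x((M_1,\ldots,M_l)\in\mathcal O)>0$, and $\Q_x$-a.s.\
$(M_{n+1},\ldots,M_{n+l})\in\mathcal O$ for infinitely many $n$. Moreover, there are
$\kappa,L_0>0$ such that
\begin{equation}\label{inner}
\Q_x\Big(U_{n_0}\ge\kappa\one,\ \max_{n\le n_0}|S_n-S_0|\le L_0\Big)\ge\kappa
\qquad(x\in\X).
\end{equation}
\end{lem}

\begin{proof}
We have $\mu^{\otimes l}(\mathcal O)>0$, and on a small $\mathcal O$ the density is
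bounded below uniformly in $x$. This proves the first claim. The second follows from
the conditional Borel--Cantelli lemma. For \eqref{inner} take $l=n_0$ and a small
$\mathcal O$. On the corresponding event $X_{n_0}\ge c|x|\one$ and
$c|X_{n_0}|\le|X_n|\le C|x|$ for $n\le n_0$.
\end{proof}

From now on $\eps=\min(\chi,1)/2$. For a function $f$ on $\Sp$ let $[f]$ be its
$\eps$-H\"older seminorm, and $\|f\|_\eps=|f|_\infty+[f]$. For $a\in G$ let $\delta(a)$
be the diameter of $\{\ov{a^*x}:x\in\X,\ a^*x\ne0\}$, with $\delta(0)=0$.

\begin{prop}\label{gap}
We have $\delta_n:=\int\|a\|^\chi\delta(a)^\eps\mu^n(da)\to0$. The kernel $Q$ has a
unique stationary probability $\pi$ on $\Sp$, and
$\|Q^nf-\pi(f)\|_\eps\le Ce^{-cn}\|f\|_\eps$. The measures $\nu,\nu_*$ are unique, and
$\pi=h\nu_*/\nu_*(h)$.
\end{prop}

\begin{proof}
Hilbert's distance $d_H(x,y)=\inf\{\log(\beta/\alpha):\alpha y\le x\le\beta y\}$ on
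$\X$ satisfies $|\ov x-\ov y|\le e^{d_H(x,y)}-1$. No element of $G$ increases it, as
long as both images are nonzero. By Birkhoff's theorem \cite{Bir}, the matrices of a
compact subset of $G^\circ$ map $\X$ to sets of uniformly bounded $d_H$-diameter, and
contract $d_H$ by a fixed factor less than one. So Lemma \ref{minor} gives
$\delta(M_1\cdots M_n)\to0$ $\Q_\one$-a.s., and
$\delta_n\le C\E_\one\delta(M_1\cdots M_n)^\eps\to0$.

Let $b=a^*$ have columns $b_k$, and let $x,y\in\Sp$. Then
\[
|by|\,bx-|bx|\,by=\sum_{k<l}(x_ky_l-x_ly_k)\big(|b_l|b_k-|b_k|b_l\big).
\]
If $bx,by\neq0$, this yields
$|bx||by|\,|\ov{bx}-\ov{by}|\le\delta(a)\|a\|^2|x-y|$. We also have
$\min(h(bx),h(by))\le\|a\|^{\chi-2\eps}(|bx||by|)^\eps$, and $h$ is $\eps$-H\"older on
bounded sets. Therefore
\[
\big|h(bx)f(\ov{bx})-h(by)f(\ov{by})\big|
\le\|a\|^\chi\big(C|f|_\infty+\delta(a)^\eps[f]\big)|x-y|^\eps ,
\]
where a term with a zero vector is read as $0$. Integration against $\mu^n$ gives
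\begin{equation}\label{DF}
[Q^nf]\le C|f|_\infty+C\delta_n[f].
\end{equation}

Let $f$ be H\"older. By \eqref{DF} a subsequence of $(Q^nf)$ converges uniformly to
some $g$. As $\max Q^nf$ is nonincreasing in $n$, we have $\max Q^kg=\max g$ for all
$k$. Let $a\in G^\circ$ be a product of $n_0$ elements of $\supp\mu$, and let $u_k$
maximize $Q^{kn_0}g$. By Lemma \ref{minor}, $g$ attains its maximum at
$\ov{(a^*)^ku_k}$. Letting $k\to\infty$, we see that $g$ attains its maximum at the
Perron--Frobenius direction of $a^*$. The same holds for the minimum, so $g$ is
constant. Hence $Q^nf$ converges uniformly to a constant $\pi(f)$, and this defines the
unique stationary probability. By the Arzel\`a--Ascoli theorem the convergence is
uniform over $\|f\|_\eps\le1$. Applying \eqref{DF} to $Q^kf-\pi(f)$ we get
$\|Q^{n+k}f-\pi(f)\|_\eps\le\frac12\|f\|_\eps$ for large $n,k$, and the exponential
rate follows.

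For any $\nu_*$ as in \eqref{nu} the measure $h\nu_*/\nu_*(h)$ is stationary, so
$\nu_*$ is unique. The same argument for the transposed matrices shows that $\nu$ is
unique.
\end{proof}

Let $H_\pm(y)=\sup_x\Q_x(\pm(S_1-S_0)>y)$ for $y\ge0$. Part (ii) below is the usual
martingale decomposition of Gordin.

\begin{lem}\label{drift}
\textup{(i)} Let $p\in\{1,2\}$. For either sign,
$\int\|a\|^\chi(\log^\pm\|a\|)^p\mu(da)<\infty$ implies
$\int_0^\infty y^{p-1}H_\pm(y)\,dy<\infty$.

\textup{(ii)} There is $\ell\in C(\Sp)$ such that, with $Y_n=S_n+\ell(U_n)$, the
process $Y_n-n\gamma$ is a martingale under every $\Q_x$.

\textup{(iii)} If $m(\chi+\theta_0)<\infty$ for some nonzero $\theta_0>-\chi$, then
$m(\chi+\theta)=1+\gamma\theta+o(\theta)$ as $\theta\to0$ with the sign of $\theta_0$.
In particular, $\gamma>0$ if $m(s)<1$ for some $s<\chi$.
\end{lem}

\begin{proof}
For (i), multiply the bounds
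\[
H_+(y)\le C\int\|a\|^\chi\,\I{\|a\|>e^y}\,\mu(da),\qquad
H_-(y)\le C\int\min(\|a\|,e^{-y})^\chi\mu(da)
\]
by $y^{p-1}$ and integrate.

For (ii), the function $k(z)=h(z)\log|z|$ is $\eps$-H\"older on
$\{z\in\R^d_+:|z|\le1\}$, and $k(a^*u)=\|a\|^\chi(k(z)+h(z)\log\|a\|)$ for
$z=a^*u/\|a\|$. By \eqref{stand}, $\beta(u)=\E_uS_1=Pk(u)/h(u)$ is H\"older on $\Sp$,
and $\pi(\beta)=\gamma$. The function $\ell=\sum_{n\ge0}(Q^n\beta-\gamma)$ satisfies
$\beta+Q\ell=\ell+\gamma$, which is the martingale property.

For (iii), let $\zeta=Y_1-Y_0$ and
$f(x)=h(x)|x|^\theta e^{\theta\ell(\ov x)}\asymp|x|^{\chi+\theta}$. Then
$Pf(x)=f(x)\E_xe^{\theta\zeta}$. So $m(\chi+\theta)$ lies between the infimum and the
supremum of $\E_xe^{\theta\zeta}$. By (i) and
$\sup_x\E_xe^{\theta_0\zeta}<\infty$, the variable $|\zeta|(1+e^{\theta_0\zeta/2})$ is
integrable uniformly over the laws $\Q_x$. Since
$|e^{\theta\zeta}-1-\theta\zeta|\le|\theta\zeta||e^{\theta\zeta}-1|$, we obtain
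$\E_xe^{\theta\zeta}=1+\gamma\theta+o(\theta)$ uniformly in $x$. The last assertion
follows by convexity.
\end{proof}

\section{Construction of the solution}\label{COS}

Let $R^{(n)}$ be the part of the sum \eqref{defR} over words of length less than $n$.
Let $R_\bi$ and $R^{(n)}_\bi$ be the corresponding sums for the subtree rooted at
$\bi$. With the convention $0\cdot\infty=0$, we have $R^{(n)}\uparrow R$ and
\begin{equation}\label{rec}
R^{(n+1)}=B+\sum_iA_iR_i^{(n)},\qquad R=B+\sum_iA_iR_i .
\end{equation}

\begin{lem}\label{alldir}
There is $c>0$ such that $\P(R\ge ct\one)\ge c\,\P(|R|>t)$ for all $t>0$. In particular
$\P(R\ge c'\one)>0$ for some $c'>0$.
\end{lem}

\begin{proof}
Since $\mu^{n_0}(G^\circ)>0$, there are a word $\bi$ and $c>0$ such that, with
probability at least $c$, all entries of $\Pi_\bi$ are at least $c$. Now use
$R\ge\Pi_\bi R_\bi$, the independence of the two factors, and $\P(B\neq0)>0$.
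\end{proof}

\subsection{The range $\chi\le1$}
In this range we put
\[
\psi(x)=1-\E e^{-\ip xR},\qquad D=\psi/h,\qquad
\omega_B(x)=\E\min(1,|x||B|)/h(x).
\]

\begin{lem}\label{barrier}
For every $b\in\R$ and $x\in\X$,
\[
D(x)\le\sup_{|y|>e^b}D(y)+\E_x\sum_{n<\tau_b}\omega_B(X_n).
\]
\end{lem}

\begin{proof}
Call the right-hand side $f(x)$. Then $f\ge D$ on $\{|x|>e^b\}$, and $f=Qf+\omega_B$ on
$\{|x|\le e^b\}$. Define $D^{(n)}$ from $R^{(n)}$ as $D$ is defined from $R$. Then
$D^{(0)}=0$, and \eqref{rec} gives $D^{(n+1)}\le QD^{(n)}+\omega_B$. By induction
$D^{(n)}\le f$ for all $n$, and $D^{(n)}\uparrow D$.
\end{proof}

Write $\psi_i=\psi(A_i^*x)$ and $\Sigma=\Sigma(x)=\sum_i\psi_i$. By \eqref{rec},
$\psi(x)=\E[1-e^{-\ip xB}\prod_i(1-\psi_i)]$. Whenever $P\psi$ is finite, this reads
\begin{equation}\label{poisson}
D-QD=(g_1-g_2)/h,
\end{equation}
where
\[
g_1(x)=\E\Big[\big(1-e^{-\ip xB}\big)\prod_i(1-\psi_i)\Big],\qquad
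g_2(x)=\E\Big[\Sigma-1+\prod_i(1-\psi_i)\Big].
\]
Let $F(y)=e^{-y}-1+y$, so that $F(y)\le\min(y,y^2)$ for $y\ge0$. Since
$(1-\Sigma)^+\le\prod_i(1-\psi_i)\le e^{-\Sigma}$,
\begin{equation}\label{gbounds}
0\le g_1\le h\,\omega_B,\qquad \E(\Sigma-1)^+\le g_2\le\E F(\Sigma).
\end{equation}

\subsection{The range $\chi>1$}
If $\varphi$ is nonnegative and convex on $[0,\infty)$ and $\varphi(0)=0$, then
\begin{equation}\label{convex}
(y_i)_{i\ge0}\longmapsto\varphi\Big(\sum_{i\ge0}y_i\Big)-\sum_{i\ge1}\varphi(y_i)
\end{equation}
is nondecreasing on summable nonnegative sequences, and is at least $\varphi(y_0)$. For
$s>1$ and a.s.\ finite $R$ put $I_s=\E\big[|R|^s-\sum_i|A_iR_i|^s\big]$. The
sufficiency parts of the next lemma follow the pattern of \cite[Section 4]{JO1}.

\begin{lem}\label{mom}
Let $\chi>1$. Then $\E|R|<\infty$ if and only if $m(1)<1$ and $\E|B|<\infty$. If this
is so, then $I_\chi<\infty$ if and only if $\Theta=|B|+\sum_i\|A_i\|$ satisfies
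$\E\Theta^\chi<\infty$.
\end{lem}

\begin{proof}
Let $\M=\E\sum_iA_i$. If $\M$ is finite, it is primitive and its spectral radius is
$m(1)$, because $\|\M^n\|=\int\|a\|\mu^n(da)$. Since $\E R=\sum_n\M^n\E B$, the two
conditions imply $\E|R|<\infty$. Conversely, suppose that $\E R=\E B+\M\,\E R$ is
finite. It is strictly positive by Lemma \ref{alldir}, so $\M$ and $\E B$ are finite.
Pairing with the Perron--Frobenius eigenvector of $\M^*$ gives $m(1)<1$.

Suppose that $I_\chi<\infty$. By \eqref{convex}, $\E|B|^\chi\le I_\chi$. Let
$\xi_i=\I{R_i\ge c'\one}$ and $q=\E\xi_i>0$. Then $|A_iR_i|\ge c'\xi_i\|A_i\|$. By
\eqref{convex} and the conditional Jensen inequality,
\[
(c')^{-\chi}I_\chi+\E W\ge\E\Big(\sum_i\xi_i\|A_i\|\Big)^\chi
\ge q^\chi\,\E\Big(\sum_i\|A_i\|\Big)^\chi .
\]
Hence $\E\Theta^\chi<\infty$.

Suppose now that $\E\Theta^\chi<\infty$. Let $1<s\le\chi$ and assume
$\E|R|^{\max(1,s-1)}<\infty$. Put $y_0=|B|$, $y_i=|A_iR_i|$ and
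$T_i=\sum_{j\ne i}y_j$. Then
\[
\Big(\sum_{i\ge0}y_i\Big)^s-\sum_{i\ge0}y_i^s
=\sum_{i\ge0}y_i\big((y_i+T_i)^{s-1}-y_i^{s-1}\big)
\le C\sum_{i\ge0}\big(y_iT_i^{s-1}+\I{s>2}\,y_i^{s-1}T_i\big).
\]
Given $(B,A_1,A_2,\ldots)$, the variables $y_i$ and $T_i$ are independent. By
Minkowski's inequality, the conditional norm of $T_i$ in $L^{\max(1,s-1)}$ is at most
$C\Theta$. So the conditional expectation of the right-hand side is at most
$C\Theta^s$, and $I_s<\infty$.

If in addition $s<\chi$, then $m(s)<1$ by convexity. By \eqref{rec} and
\eqref{convex}, the functions $f_n(x)=\E\ip x{R^{(n)}}^s$ satisfy
$f_{n+1}(x)\le Pf_n(x)+I_s|x|^s$. Hence
$\E|R|^s\le I_s\sum_{n\ge0}\int\|a\|^s\mu^n(da)<\infty$. Starting from the exponent
$s\in(1,2]$ for which $\chi-s$ is an integer, and raising it by one at each step, we
reach $I_\chi<\infty$.
\end{proof}

\section{Renewal estimates}\label{REN}

In this section we assume one of the following:
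\begin{itemize}
\item $\gamma>0$, and then we put $p=1$;
\item $\gamma=0$ and $\int\|a\|^\chi(\log^+\|a\|)^2\mu(da)<\infty$, and then we put
$p=2$.
\end{itemize}

\subsection{Occupation times}

\begin{prop}\label{green}
The following hold uniformly in $b\in\R$ and in $x\in\X$ with $\log|x|\le b$.
\begin{itemize}
\item[(i)] $\tau_b<\infty$ $\Q_x$-a.s. If $p=1$, then $\E_x\tau_b\le C(1+b-\log|x|)$.
\item[(ii)] $\E_x\#\{n<\tau_b:k\le b-S_n<k+1\}\le C(k+1)^{p-1}$ for $k=0,1,\ldots$
\item[(iii)] $\Q_x(S_{\tau_b}>b+y)\to0$ as $y\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
By (ii), the probability in (iii) is at most $C\sum_k(k+1)^{p-1}H_+(k+y)$. This tends
to zero by Lemma \ref{drift}(i). It remains to prove (i) and (ii).

\emph{The case $p=1$.} For a large constant $K$, the variables $\min(Y_n-Y_{n-1},K)$
have conditional means at least $\gamma/2$. Their sum over $n\le\tau_b\wedge l$ is at
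most $b-S_0+2|\ell|_\infty+K$. Optional stopping gives (i).

Under $\Q_\pi=\int\Q_u\,\pi(du)$ the increments of $(S_n)$ are stationary with mean
$\gamma>0$. By the ergodic theorem, $\Q_{u_0}(S_n\to\infty)>0$ for some $u_0\in\Sp$. If
$u\in\Sp$ and $u\ge\kappa\one$, then $a^*u\ge\kappa a^*u_0$ for all $a\in G$. Hence
also $\Q_u\ge c\,\Q_{u_0}$. Combining this with \eqref{inner}, we find $n_1$ such that
\[
\Q_x(S_n>S_0+1\text{ for all }n\ge n_1)\ge c\qquad(x\in\X).
\]
By the strong Markov property, the expected number of visits of $(S_n)$ to a unit
interval is at most $n_1/c$.

\emph{The case $p=2$.} By \cC\ there is $a\in\Gamma\cap G^\circ$ with $\lambda_a\ne1$.
Lemma \ref{minor}, applied to a high power of $a$, gives an $n$ with
$\inf_x\E_x|Y_n-Y_0|>0$. The variable $Y_n-Y_0$ is centered. So its positive part has
mean bounded below, and by Lemma \ref{drift}(i) it has a bounded second moment. The
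Paley--Zygmund inequality gives $\Q_x(Y_n-Y_0\ge c)\ge c$. Iterating, we find $n_1$ and
$q>0$ such that
\begin{equation}\label{up}
\Q_x(Y_{n_1}-Y_0\ge2)\ge q\qquad(x\in\X).
\end{equation}

Consider the martingale $Z_j=b+|\ell|_\infty-Y_{jn_1}$, from any starting point with
$z=Z_0\ge0$. Let $\sigma=\inf\{j:Z_j<0\}$. For a fixed integer $l$ put
\[
N_k=\E_x\#\{j<\sigma\wedge l:k\le Z_j<k+1\},\qquad
V=\E_xZ_{\sigma\wedge l}^-<\infty .
\]
By \eqref{up}, a visit to $[k,k+1)$ is followed by $\sigma$ within $k+1$ steps with
probability at least $q^{k+1}$. Hence $N_k\le(k+1)q^{-k-1}$. Next, $(k-Z_j)^+$ is a
submartingale, and by \eqref{up} its conditional increment is at least $q$ when
$Z_j\in[k,k+1)$. Therefore
\begin{equation}\label{tanaka}
qN_k\le\E_x(k-Z_{\sigma\wedge l})^+-(k-z)^+\le z+V .
\end{equation}
Finally $V\le\sum_k\alpha_kN_k$, where
$\alpha_k=\sup_x\E_x(Y_{n_1}-Y_0-k)^+$. By Lemma \ref{drift}(i),
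$\sum_k\alpha_k<\infty$. Choose $k_0$ with $\sum_{k>k_0}\alpha_k\le q/2$. Use the first
bound on $N_k$ for $k\le k_0$, and \eqref{tanaka} for $k>k_0$. This gives
$V\le C+(z+V)/2$. Thus $V\le C+z$ and $N_k\le C(1+z)$, uniformly in $l$. Restarting at
the first visit to $[k,k+1)$, we obtain $N_k\le C(k+1)$ for every starting point.

By the bound on $V$, the martingale $Z_{\sigma\wedge j}$ converges a.s. In view of
\eqref{up} this forces $\sigma<\infty$, and $\tau_b\le n_1\sigma$ gives (i). For
$jn_1<\tau_b$ we have $j<\sigma$ and $|Z_j-(b-S_{jn_1})|\le2|\ell|_\infty$. So (ii)
follows by applying the bound on $N_k$ to the chain started at each of the times
$0,\ldots,n_1-1$.
\end{proof}

The upper bound in (ii) has the right order.

\begin{prop}\label{lower}
If $p=2$, assume also that $\int\|a\|^\chi(\log^-\|a\|)^2\mu(da)<\infty$. There is an
integer $L$ such that the sets
$E_k=\{y\in\X:|k+\log|y||\le L,\ \ov y\ge\kappa\one\}$ satisfy
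\[
\E_x\#\{n<\tau_0:X_n\in E_k\}\ge ck^{p-1}
\qquad\text{for }k\ge L,\ \log|x|\le-k-L .
\]
\end{prop}

\begin{proof}
It suffices to find $L_1$ such that, for large $k$ and $\log|x|\le-k-L_1$,
\begin{equation}\label{window}
\E_x\#\{n<\tau_0:|S_n+k|\le L_1\}\ge ck^{p-1}.
\end{equation}
Indeed, take $L\ge L_0+L_1$ large. By \eqref{inner}, each time $n$ counted in
\eqref{window} satisfies $n+n_0<\tau_0$ and $X_{n+n_0}\in E_k$ with conditional
probability at least $\kappa$.

For $p=1$, \eqref{window} follows from Proposition \ref{green}(iii) with $b=-k$. Let
$p=2$. Put $Z_n=-|\ell|_\infty-Y_n$ and $f(z)=z^+-(z-k)^+$. If $L_1\ge2|\ell|_\infty$,
then $f(Z_0)=k$ and $f(Z_{\tau_0})=0$. Hence
\[
k\le\E_x\sum_{n<\tau_0}\phi_n^+,\qquad
\phi_n=\E_x[f(Z_n)-f(Z_{n+1})\mid\mathcal F_n].
\]
Let $H(y)=\sup_x\Q_x(|Y_1-Y_0|>y)$ and $\ov H(y)=\int_y^\infty H$. By Lemma
\ref{drift}(i), $\int_0^\infty yH(y)\,dy<\infty$. Since $(Z_n)$ is a martingale and
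$z^+$ is convex,
\[
\phi_n\le\E_x[(Z_{n+1}-k)^+\mid\mathcal F_n]-(Z_n-k)^+\le\ov H(|Z_n-k|).
\]
If $Z_n\ge2k$, we also have $\phi_n\le kH(Z_n/2)$. By Proposition \ref{green}(ii), the
times with $|Z_n-k|>L_2$ contribute at most
\[
Ck\sum_{i\ge L_2}\ov H(i)+Ck\sum_{i\ge2k}iH(i/2).
\]
This is at most $k/2$ when the integers $L_2$ and $k$ are large. So the expected number
of $n<\tau_0$ with $|Z_n-k|\le L_2$ is at least $k/(2\ov H(0))$. Take
$L_1=L_2+2|\ell|_\infty$.
\end{proof}

For a measurable $\omega\ge0$ on $\X$ put
\[
\omega_{[k]}=\sup\{\omega(x):k\le-\log|x|<k+1\},\qquad
\mathcal G_j(\omega)=\sup_x\E_x\sum_{n<\tau_{-j}}\omega(X_n).
\]
We call $\omega$ \textbf{summable} if $\sum_{k\ge0}(k+1)^{p-1}\omega_{[k]}<\infty$.
Proposition \ref{green}(ii) gives
\begin{equation}\label{Gup}
\mathcal G_j(\omega)\le C\sum_{k\ge j}(k+1)^{p-1}\omega_{[k]}\qquad(j=0,1,\ldots).
\end{equation}
No point lies in more than $2L+1$ of the sets $E_k$. So under the hypothesis of
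Proposition \ref{lower}, letting $x\to0$ gives
\begin{equation}\label{Glow}
\sum_{k\ge L}k^{p-1}\inf_{E_k}\omega\le C\,\mathcal G_0(\omega).
\end{equation}

\subsection{Asymptotically harmonic functions}
A function $f$ on $\X$ is called \textbf{regular} if it is bounded and uniformly
continuous for the distance $|\ov x-\ov y|+|\log(|x|/|y|)|$. This distance is invariant
under dilations. By the properties of $h$, a bounded $f$ is regular as soon as, for
some $\alpha>0$,
\begin{equation}\label{reg}
|(hf)(x)-(hf)(y)|\le C\eta^\alpha r^\chi
\qquad\text{whenever }|x|,|y|\le r,\ |x-y|\le\eta r .
\end{equation}

\begin{prop}\label{CD}
Let $f$ be regular, and suppose that $(f-Qf)(rx)\to0$ as $r\to0$ for each $x\in\X$.
\begin{itemize}
\item[(i)] Every sequence $r_k\to0$ has a subsequence along which $f(r_k\,\cdot)$
converges locally uniformly to a constant.
\item[(ii)] If $f-Qf\le\omega$ for a summable $\omega$, then $\lim_{x\to0}f(x)$ exists.
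\end{itemize}
\end{prop}

\begin{proof}
(i) By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
regular function $g$. By dominated convergence $Qg=g$. Let $a\in G^\circ$ be a product
of $l$ elements of $\supp\mu$. By the Perron--Frobenius theorem, the distance between
$(a^*)^{j+1}y$ and $\lambda_a(a^*)^jy$ tends to zero as $j\to\infty$, uniformly in
$y\in\X$. Apply Lemma \ref{minor} to the products $a^{j+1}$. It follows that
$\Q_x$-a.s.\ the distance between $X_{n+l}$ and $\lambda_aX_n$ has lower limit zero.
The bounded martingales $g(X_n)$ and $g(\lambda_aX_n)$ therefore have the same limit,
and $g(x)=g(\lambda_ax)$. By \cC\ and continuity, $g$ is invariant under all dilations.
Proposition \ref{gap} now gives $g=\lim_nQ^ng=\pi(g)$.

(ii) Choose $x_i\to0$ with $f(x_i)\to K:=\liminf_{x\to0}f(x)$, and put
$j_i=\lfloor-\log|x_i|\rfloor$. By (i) we may assume that $f(e^{-j_i}\cdot)\to K$
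locally uniformly. For $\log|x|\le-j_i$, optional stopping gives
\[
f(x)\le\E_xf(X_{\tau_{-j_i}})+\mathcal G_{j_i}(\omega).
\]
By Proposition \ref{green}(iii) and \eqref{Gup}, the right-hand side tends to $K$ as
$i\to\infty$, uniformly in such $x$. Hence $\limsup_{x\to0}f(x)\le K$.
\end{proof}

\section{Proof of the main theorems}\label{GMT}

We use three standard Tauberian facts; see \cite[Corollary 8.1.7, Theorems 3.6.8, 3.9.1
and 1.7.2]{BGT}. Let $Z\ge0$, $\psi_Z(r)=1-\E e^{-rZ}$ and $0<K<\infty$. The relation
$t^\chi\P(Z>t)\to K$, $t\to\infty$, is equivalent to the following behaviour as
$r\to0$:
\begin{align}
r^{-\chi}\psi_Z(r)&\to K\int_0^\infty y^{-\chi}e^{-y}dy&&\text{if }\chi<1,\label{T1}\\
\frac{\psi_Z(r)}r-\frac{\psi_Z(\lambda r)}{\lambda r}&\to K\log\lambda
\quad\text{for all }\lambda>0&&\text{if }\chi=1,\label{T2}\\
r^{-\chi}\,\E(rZ-1)^+&\to K/(\chi-1)&&\text{if }\chi>1.\label{T3}
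\end{align}
The first three subsections prove Theorems \ref{thm1} and \ref{thm2} apart from
\eqref{rv}. The last one deduces \eqref{rv} from \cT.

\subsection{Cases III and IV}
In case IV, condition \cA\ implies $\int\|a\|^\chi(\log^+\|a\|)^2\mu(da)<\infty$,
because $\|A_i\|^\chi\le W$. So Section \ref{REN} applies under the hypotheses of
either theorem, with $p=1$ in case III and $p=2$ in case IV. Put
$\omega_A(x)=\E[W\min(1,|x|^\chi W)]$. Since $\E W<\infty$, this tends to zero as
$x\to0$. For $y\ge0$ we have
\begin{gather*}
\sum_{k\ge0}(k+1)^{p-1}\min(1,e^{-\chi k}y)\le C\log^p(2+y),\\
\sum_{k\ge0}(k+1)^{p-1}e^{\chi k}\min(1,e^{-k}y)\le C(1+y)^\chi\log^{p-1}(2+y),
\end{gather*}
where the second bound uses $\chi<1$. Thus $\omega_A$ is summable under \cA, and
$\omega_B$ is summable under \cB.

\medskip
\emph{Step 1. Under \cB, $R$ is finite and $K=\lim_{x\to0}D(x)$ exists in
$[0,\infty)$.} On $\{|y|>1\}$ we have $D\le1/h\le C$. So Lemma \ref{barrier} with $b=0$
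and \eqref{Gup} show that $D$ is bounded. In particular $\psi(r\one)\to0$ as $r\to0$,
and $R$ is finite a.s. Since $|\psi(x)-\psi(y)|\le\psi(|x-y|\one)\le C|x-y|^\chi$, the
function $D$ is regular. Its boundedness and \eqref{gbounds} give
\begin{equation}\label{sig}
\Sigma(x)\le C_0|x|^\chi W,\qquad g_2/h\le C\omega_A .
\end{equation}
By \eqref{poisson}, $-C\omega_A\le D-QD\le\omega_B$. Proposition \ref{CD}(ii) now
yields the limit $K$. If $K>0$, then \cT\ holds by \eqref{T1}. If $K=0$, then
$t^\chi\P(|R|>t)\le Ct^\chi\psi(\one/t)\to0$.

\medskip
\emph{Step 2. Under \cA\ and \cB, $K>0$.} We have
\[
\psi(x)\ge\E(1-e^{-\Sigma})\ge\E\frac{\Sigma}{1+\Sigma}
\ge\E\big[\big(1-\min(1,C_0|x|^\chi W)\big)\Sigma\big].
\]
Let $\vartheta>0$ and $f=\min(D,\vartheta)$. Replace $\Sigma$ in the last expression by
the smaller sum $\sum_i(hf)(A_i^*x)$, which is at most $\vartheta|x|^\chi W$. This
gives $D\ge Qf-C'\vartheta\omega_A$, with $C'$ independent of $\vartheta$. As also
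$\vartheta\ge Qf$, we get
\[
f\ge Qf-C'\vartheta\,\omega_A .
\]
By \eqref{Gup} choose $j$ with $C'\mathcal G_j(\omega_A)\le1/4$. Choose $y$ so that the
probability in Proposition \ref{green}(iii) is at most $1/4$. Let $\vartheta$ be the
minimum of $D$ on $\{-j\le\log|z|\le-j+y\}$; it is positive by Lemma \ref{alldir}. For
$\log|x|\le-j$, optional stopping gives
$f(x)\ge\E_xf(X_{\tau_{-j}})-\vartheta/4\ge\vartheta/2$. Hence $K>0$.

\medskip
\emph{Step 3. Under \cT, conditions \cA\ and \cB\ are equivalent.} Here we assume the
hypotheses of Theorem \ref{thm2}, so \eqref{Glow} is available. By \cT\ and Lemma
\ref{alldir}, $\psi(x)\asymp\min(1,|x|^\chi)$ on $\X$. Thus $D$, $g_1/h$ and $g_2/h$
are bounded, and \eqref{sig} holds. By \eqref{poisson},
\[
\Big|\E_x\sum_{n<\tau_0\wedge l}\frac{g_1-g_2}{h}(X_n)\Big|\le\sup D
\qquad\text{for all }x,l.
\]
So $\mathcal G_0(g_1/h)$ and $\mathcal G_0(g_2/h)$ are both finite or both infinite.
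The first is finite under \cB\ and the second under \cA. Hence under either condition
\eqref{Glow} gives
\begin{equation}\label{both}
\sum_{k\ge L}k^{p-1}\inf_{E_k}\frac{g_i}h<\infty\qquad(i=1,2).
\end{equation}

Assume \cA. We have $g_1(x)\ge c\,\P(\ip xB\ge1,\ \Sigma\le1/2)$. For $x\in E_k$ we
have $\ip xB\ge ce^{-k}|B|$ and $\Sigma\le Ce^{-\chi k}W$. Therefore
\[
e^{\chi k}\P(|B|>Ce^k)\le C\inf_{E_k}\frac{g_1}h+e^{\chi k}\P(W>ce^{\chi k}).
\]
Multiply by $k^{p-1}$ and sum. The right-hand side has a finite sum by \eqref{both} and
\cA. Convergence of the sum on the left is \cB.

Assume \cB. Put $W'_k=\sum_i\|A_i\|^\chi\,\I{\|A_i\|>e^k}$. For $x\in E_k$,
\[
\Sigma(x)\ge c\sum_i\min(1,e^{-\chi k}\|A_i\|^\chi)\ge ce^{-\chi k}(W-W'_k).
\]
By the lower bound for $g_2$ in \eqref{gbounds},
\[
\E(W-Ce^{\chi k})^+\le C\inf_{E_k}\frac{g_2}h+\E W'_k .
\]
Again multiply by $k^{p-1}$ and sum. The right-hand side has a finite sum by
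\eqref{both} and $\int\|a\|^\chi(\log^+\|a\|)^p\mu(da)<\infty$. Convergence of the sum
on the left gives $\E W(\log^+W)^p<\infty$, which is \cA.

Finally, if \cB\ holds and \cA\ fails, then \cT\ fails. So $K=0$ in Step 1, which is
the last assertion of Theorem \ref{thm2}.\qed

\subsection{Case I}
Assume either \cT, or both \cA\ and \cB. By Lemma \ref{mom}, $\E|R|<\infty$ and
$m(1)<1$. Hence $\gamma>0$, and Section \ref{REN} applies with $p=1$. By the same lemma
it remains to show that \cT\ is equivalent to $I_\chi<\infty$.

In this subsection put $\psi(x)=\E(\ip xR-1)^+$, $D=\psi/h$ and $g=\psi-P\psi$. By
\eqref{convex}, $g$ is nonnegative and nondecreasing in $x$. Since $\psi(x)\le C|x|$
and $m(1)<1$, we have $P^n\psi\to0$. This and Tonelli's theorem give
\begin{equation}\label{pot}
D=\sum_{n\ge0}Q^n(g/h),\qquad
\int_0^\infty g(r\one)\,r^{-1-\chi}dr=\frac{I_\chi}{\chi(\chi-1)} .
\end{equation}

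Suppose that $I_\chi<\infty$. By monotonicity of $g$,
\[
\sum_{k\in\mathbb Z}(g/h)_{[k]}\le C\sum_{k\in\mathbb Z}e^{\chi k}g(e^{-k}\one)
\le CI_\chi .
\]
By Proposition \ref{green}(ii) with $b\to\infty$, the expected number of visits of
$(S_n)$ to a unit interval is bounded. So \eqref{pot} shows that $D$ is bounded, whence
$\P(|R|>t)\le Ct^{-\chi}$. For $|x|,|y|\le r$ we then have
\[
|\psi(x)-\psi(y)|\le|x-y|\,\E[|R|;|R|>1/r]\le C|x-y|r^{\chi-1}.
\]
Thus $D$ is regular, and by Proposition \ref{CD}(ii) it has a limit $K$ at $0$. By
Lemma \ref{alldir} there is $b$ such that $D>0$ on $\{|x|\ge e^b\}$. Since $D\ge QD$,
we have $D(x)\ge\E_xD(X_{\tau_b})$. Proposition \ref{green}(iii) now gives $K>0$, and
\cT\ follows from \eqref{T3}.

Conversely, \cT\ implies that $D$ is bounded. By \eqref{pot},
$\mathcal G_0(g/h)<\infty$. So \eqref{Glow} gives
$\sum_{k\ge L}e^{\chi k}g(\kappa e^{-k-L}\one)<\infty$, and the integral in
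\eqref{pot} converges at zero. It converges at infinity because $g(r\one)\le r\E|R|$.
Hence $I_\chi<\infty$.\qed

\subsection{Case II}
We return to $\psi(x)=1-\E e^{-\ip xR}$ and $D=\psi/h$. Taking linear functions in
\eqref{nu} shows that
\begin{equation}\label{vw}
v=\int y\,\nu(dy),\qquad w=\int\frac u{h(u)}\,\pi(du).
\end{equation}
Now $D$ is unbounded, so we work with its increments
$D_\lambda(x)=D(x)-D(\lambda x)$. The function $r\mapsto D(rx)$ is nonincreasing, so
$D_\lambda(x)$ is nondecreasing in $\lambda$. Put
\begin{gather*}
\Delta(r)=D(r\one),\qquad \xi=\sum_iA_iv,\qquad
\widetilde W=\sum_i\|A_i\|\big(1+\big|\log\|A_i\|\big|\big),\\
T(t)=\E[\xi;W_1>t]\in\R^d_+,\qquad T_w(t)=\ip w{T(t)}=\E[W_1;W_1>t].
\end{gather*}
Note that $\E\widetilde W<\infty$, $\E W_1=1$ and $W_1\asymp|\xi|\asymp W$.

\medskip
\emph{Step 1. Condition \cB\ implies}
\begin{equation}\label{weak}
\P(|R|>t)\le C/t\qquad(t>0).
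\end{equation}
Under \cB\ the function $\omega_B$ is bounded. Let $D^*(r)=\sup_{u\in\Sp}D(ru)$. Apply
Lemma \ref{barrier} and Proposition \ref{green}(i), first with $b=0$ and then with
$b=\log2r$. We find that $D^*$ is finite and $D^*(r)\le D^*(2r)+C$. Given $r$, pick
$u\in\Sp$ with $D(2ru)\ge D^*(2r)-1$. Then
\[
\frac{\E\big(1-e^{-r\ip uR}\big)^2}{2rh(u)}=D(ru)-D(2ru)\le C .
\]
So $\P(R\ge\one/r)\le\P(\ip uR\ge1/r)\le Cr$, and Lemma \ref{alldir} gives
\eqref{weak}.

Property \cT\ also implies \eqref{weak}. Hence in all three implications to be proved
we may assume \eqref{weak} and at least one of \cA, \cB. Below $r\to0$, and the
estimates in Steps 2 and 3 are uniform for $x$ in compact subsets of $\X$.

\medskip
\emph{Step 2. Condition \cB\ holds, and}
\begin{equation}\label{sigma1}
|\Sigma(rx)-r\Delta(r)\ip x\xi|\le Cr\widetilde W,\qquad \Delta(r)\le C\log(1/r).
\end{equation}
Let $e_s=\E[R;|R|\le1/s]$. By \eqref{weak}, $|\psi(y)-\ip y{e_{|y|}}|\le C|y|$ and
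$|e_s-e_{s'}|\le C(1+|\log(s/s')|)$. Consequently, for all $s>0$ and $y\in\X$,
\begin{equation}\label{lin}
|\psi(sy)-s\ip y{e_s}|\le Cs|y|\big(1+\big|\log|y|\big|\big).
\end{equation}
Also $|e_r|\le C\log(1/r)$. As $t(1+|\log t|)$ is increasing, \eqref{lin} yields
\begin{equation}\label{sigma0}
\Big|\Sigma(rx)-r\sum_i\ip x{A_ie_r}\Big|\le Cr\widetilde W .
\end{equation}
In particular $P\psi$ is finite, $\Sigma(rx)\to0$ a.s., and
\[
g_2(rx)-g_1(rx)=P\psi(rx)-\psi(rx)=r\ip x{\M e_r-e_r}+O(r).
\]
Under \cB\ we have $g_1(rx)=O(r)$. Under \cA, put $s=Cr\log(1/r)$. Since $F$ is
increasing and $1$-Lipschitz,
\[
g_2(rx)\le\E F(sW_1)+Cr\le sT_w(r^{-1/2})+s^2r^{-1/2}+Cr=O(r).
\]
So the coordinates of $\M e_r-e_r$ are all bounded below in the first case, and all
bounded above in the second. But $\ip w{\M e_r-e_r}=0$ and $w$ is strictly positive.
Hence $\M e_r-e_r$ is bounded in either case, and $g_1(rx)$, $g_2(rx)$ are both $O(r)$.
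Fatou's lemma gives $\E|B|\le\liminf g_1(r\one)/r<\infty$.

The kernel of $\M-\mathrm{Id}$ is $\R v$, so $e_r=|e_r|v+O(1)$. By \eqref{lin},
$\Delta(r)=|e_r|+O(1)$. Now \eqref{sigma1} follows from \eqref{sigma0}. We have shown
in particular that \cT\ and \cA\ imply \cB.

\medskip
\emph{Step 3. Expansions of $g_1$ and $g_2$.} By dominated convergence,
\begin{equation}\label{g1}
g_1(rx)/r=\ip x{\E B}+o(1).
\end{equation}
Next, $0\le e^{-\Sigma}-\prod_i(1-\psi_i)\le\sum_i\psi_i^2$. By \eqref{weak},
$\psi(y)^2/|y|$ is bounded and tends to zero as $y\to0$. Hence
$g_2(rx)=\E F(\Sigma(rx))+o(r)$. We have
$|F(y)-F(y')|\le|y-y'|\min(1,y+y')$. So \eqref{sigma1} and dominated convergence give
\[
g_2(rx)=\E F\big(r\Delta(r)\ip x\xi\big)+o(r).
\]
Fix $0<\eta<1$. For an upper bound use $F(y)\le y$ on $\{W_1>r^{-1+\eta}\}$ and
$F(y)\le y^2$ on the complement. The complement contributes
$O(r^{1+\eta}\Delta(r)^2)=o(r)$. For a lower bound use $F(y)\ge y-1$ on
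$\{W_1>r^{-1-\eta}\}$, an event of probability at most $r^{1+\eta}$. We obtain
\begin{equation}\label{g2}
\Delta(r)\ip x{T(r^{-1-\eta})}-o(1)\le g_2(rx)/r
\le\Delta(r)\ip x{T(r^{-1+\eta})}+o(1).
\end{equation}
By \eqref{poisson} and the stationarity of $\pi$,
\begin{equation}\label{flux}
J(r):=\int\frac{g_1(ru)-g_2(ru)}{rh(u)}\,\pi(du)=\E_\pi D_{e^{S_1}}(rU_1).
\end{equation}
By \eqref{lin}, $|D_\lambda|\le C(1+|\log\lambda|)$. So the last integrand is dominated
by the integrable variable $C(1+|S_1|)$.

\medskip
\emph{Step 4. Conditions \cA\ and \cB\ imply \cT\ and \eqref{C1}.} The vector
$T(r^{-1+\eta})-T(r^{-1-\eta})$ is nonnegative, so its norm is comparable to its scalar
product with $w$. By \cA,
\[
\limsup_{r\to0}\Delta(r)\,|T(r^{-1+\eta})-T(r^{-1-\eta})|
\le C\rho\Big(\frac1{1-\eta}-\frac1{1+\eta}\Big).
\]
Letting $\eta\to0$ in \eqref{g2} and using \eqref{g1}, we get
\begin{equation}\label{defect}
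(D-QD)(rx)=\frac{\ip x{\E B-\Delta(r)T(1/r)}}{h(x)}+o(1),
\end{equation}
uniformly on compact sets. The main term is unchanged when $x$ is replaced by
$\lambda x$. Hence $(D_\lambda-QD_\lambda)(rx)\to0$.

For fixed $\lambda$ we have $(hD_\lambda)(x)=\E\varphi(\ip xR)$, where
$\varphi(y)=1-e^{-y}-(1-e^{-\lambda y})/\lambda$. This function is bounded and
$|\varphi'(y)|\le Cy$. So for $f=D_\lambda$ the left-hand side of \eqref{reg} is at
most $C\E\min(1,\eta r^2|R|^2)$, which is at most $C\eta^{1/2}r$ by \eqref{weak}. Thus
$D_\lambda$ is regular.

By Proposition \ref{CD}(i), every sequence $r_k\to0$ has a subsequence along which
$D_\lambda(r_k\,\cdot)$ tends to a constant for each rational $\lambda>0$. These
constants are nondecreasing in $\lambda$. They are additive in $\log\lambda$, because
$D_{\lambda\lambda'}(x)=D_\lambda(x)+D_{\lambda'}(\lambda x)$. So they have the form
$K'\log\lambda$. By monotonicity, $D_\lambda(r_kx)\to K'\log\lambda$ for all
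$\lambda>0$ and $x\in\X$. Then $J(r_k)\to\gamma K'$ by \eqref{flux}. It follows that
\begin{equation}\label{DJ}
\gamma D_\lambda(rx)-J(r)\log\lambda\to0\qquad(\lambda>0,\ x\in\X).
\end{equation}
On the other hand, \eqref{defect}, \eqref{vw} and \cA\ give
\begin{equation}\label{Jeq}
J(r)=\ip w{\E B}-\rho\,\Delta(r)/\log(1/r)+o(1).
\end{equation}
Let $K=\ip w{\E B}/(\gamma+\rho)>0$ and $z_n=\Delta(e^{-n})-Kn$. Take $\lambda=e$,
$r=e^{-n}$ and $x=\one$ in \eqref{DJ} and \eqref{Jeq}. This gives
\[
\gamma(z_n-z_{n-1})=-\rho z_n/n+o(1).
\]
Since $\gamma>0$ and $\rho\ge0$, we get $|z_n|\le|z_{n-1}|+o(1)$, so $z_n=o(n)$. By
monotonicity $\Delta(r)\sim K\log(1/r)$. Now \eqref{Jeq} gives $J(r)\to\gamma K$, and
\eqref{DJ} gives $D_\lambda(rx)\to K\log\lambda$. By \eqref{T2}, \cT\ holds with
$C_1=K$.

\medskip
\emph{Step 5. Property \cT\ and condition \cB\ imply \cA.} By \eqref{T2},
$D_\lambda(rx)\to C_1\log\lambda$. Hence $\Delta(r)\sim C_1\log(1/r)$, and
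$J(r)\to\gamma C_1$ by \eqref{flux}. Integrate \eqref{g1} and \eqref{g2} against
$\pi(du)/h(u)$. By \eqref{vw},
\[
\limsup_{r\to0}\log(1/r)\,T_w(r^{-1-\eta})\le\frac{\ip w{\E B}}{C_1}-\gamma
\le\liminf_{r\to0}\log(1/r)\,T_w(r^{-1+\eta}).
\]
Letting $\eta\to0$, we see that $\log t\cdot T_w(t)\to\ip w{\E B}/C_1-\gamma$. This is
\cA.\qed

\subsection{Regular variation}
Assume \cT, and let $\Lambda_t=t^\chi\P(R/t\in\cdot)$ on $\X$. Then
$\Lambda_t(|z|>r)\le Cr^{-\chi}$ for all $t,r>0$. So every sequence $t\to\infty$ has a
subsequence along which $\Lambda_t(f)\to\Lambda(f)$, for some measure $\Lambda$ and all
bounded continuous $f$ vanishing near $0$. By \cT,
\begin{equation}\label{half}
\Lambda(\{z:\ip xz>r\})=C_\chi h(x)r^{-\chi}\qquad(x\in\R^d_+,\ r>0).
\end{equation}
Let $\Lambda_0$ be the image of $C_\chi\,\chi r^{-1-\chi}dr\otimes\nu(dy)$ under
$(r,y)\mapsto ry$. To prove \eqref{rv} it suffices to show that $\Lambda=\Lambda_0$.

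We first check that, as measures on $\X$,
\begin{equation}\label{inv}
\Lambda=\int a\Lambda\,\mu(da),
\end{equation}
where $a\Lambda$ is the image of $\Lambda$ under $a$. Let $f\ge0$ be bounded,
Lipschitz and zero near $0$. Put $R_i'=R-A_iR_i$. For $i\ne j$ we have
$|R_i'|+|R_j'|\ge|R|$. So for large $t$,
\[
f(R/t)\ge\sum_if\big((A_iR_i+R_i')/t\big)\,\I{|R_i'|\le\sqrt t\,}.
\]
The vector $R_i$ is independent of $(A_i,R_i')$. For fixed $a$ and $y$, we have
$t^\chi\E f((aR+y)/t)\to\int f(az)\Lambda(dz)$ along the subsequence. Fatou's lemma
therefore gives the inequality $\ge$ in \eqref{inv}. By \eqref{half} and $Ph=h$, both
sides give the same finite mass to each set $\{|z|>r\}$. So they are equal.

The measure $\Lambda_0$ also satisfies \eqref{half} and \eqref{inv}, by the definition
of $h$ and by \eqref{nu}. For $a\in G\setminus\{0\}$ let $u_a=\ov{a^*\one}$. The
direction of each nonzero row of $a$ is within $\delta(a)$ of $u_a$. Hence
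$|az-\ip{u_a}z\,a\one|\le\delta(a)\|a\||z|$, and
\[
\big|f(az)-f(\ip{u_a}z\,a\one)\big|
\le C\big(\delta(a)\|a\||z|\big)^\eps\,\I{\|a\||z|\ge c}.
\]
The integral of the right-hand side against $\Lambda$ or $\Lambda_0$ is at most
$C\|a\|^\chi\delta(a)^\eps$. By \eqref{half}, the function
$z\mapsto f(\ip{u_a}z\,a\one)$ has the same integral under both measures. Iterating
\eqref{inv} $n$ times, we conclude that $|\Lambda(f)-\Lambda_0(f)|\le C\delta_n$. This
tends to zero by Proposition \ref{gap}. So $\Lambda=\Lambda_0$, and Theorems
\ref{thm1} and \ref{thm2} are proved.\qed

\end{document}
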